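\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\avg}[1]{\langle #1\rangle}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\AP}{A^+_{\vec P}}

\begin{document}

\title{Sharp Weighted Estimates for One-Sided Multilinear Calder\'on--Zygmund Operators and Maximal Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the theory of multiple weights has a one-sided counterpart on the real line. Let $m\ge2$. The one-sided $m$-linear Calder\'on--Zygmund operators with $\varepsilon$-H\"older kernels are bounded for all one-sided multiple weights $\vec w\in\AP$ if and only if $\min_i p_i>1+m/\varepsilon$. In this range we find the sharp power of $[\vec w]_{\AP}$. The weak type estimate holds for all $1<p_1,\dots,p_m<\infty$. The class $\AP$ characterizes the weak type of the one-sided multilinear maximal function, with sharp power $\max_i p_i'/p$, but it never suffices for the strong type. Rubio de Francia extrapolation fails for these classes.
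\end{abstract}

\section{Introduction and Main Results}

Muckenhoupt's classes have been enlarged in two directions, to one-sided weights \cite{S,AFM} and to multiple weights \cite{LOPTT}. This paper concerns the problem of combining the two theories. Throughout, $m\ge2$, $\vec P=(p_1,\dots,p_m)$ with $1<p_i<\infty$, and $1/p=1/p_1+\dots+1/p_m$.

An $m$-linear Calder\'on--Zygmund operator on $\R$ is an operator $T$ that is bounded from $L^{q_1}\times\dots\times L^{q_m}$ to $L^{q_0}$ for some $1<q_1,\dots,q_m<\infty$, $1/q_0=\sum_{i\ge1}1/q_i$, and satisfies
\[
 T\vec f(x)=\int_{\R^m}K(x,y_1,\dots,y_m)\prod_{i=1}^m f_i(y_i)\,d\vec y
\]
for bounded compactly supported $f_i$ and almost every $x\notin\bigcap_i\operatorname{supp}f_i$. With $d=\operatorname{diam}\{x,y_1,\dots,y_m\}$, the kernel obeys $|K|\le Ad^{-m}$, and it changes by at most $A|t|^\varepsilon d^{-m-\varepsilon}$ when any one variable is moved by $|t|\le d/4$. Here $0<\varepsilon\le1$.

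We call $T$ \emph{one-sided} if $K(x,\vec y)=0$ whenever $\min_i y_i<x$. A one-sided operator has \emph{order} $\beta>0$ if
\begin{equation}\label{order}
 |K(x,\vec y)|\le C\,\frac{(\min_i y_i-x)^\beta}{(\max_i y_i-x)^{m+\beta}},\qquad \min_i y_i>x.
\end{equation}
Every one-sided operator has order $\varepsilon$, as one sees by moving the smallest $y_i$ just past $x$. The associated maximal function is
\[
 \mathcal M^+\vec f(x)=\sup_{h>0}\prod_{i=1}^m\frac1h\int_x^{x+h}|f_i|.
\]

Let $w_1,\dots,w_m$ be positive and finite almost everywhere. Put $\sigma_i=w_i^{1-p_i'}$ and $v_{\vec w}=\prod_i w_i^{p/p_i}$. We write $\vec w\in\AP$ if
\[
 [\vec w]_{\AP}:=\sup_{a<b<c}\bigg(\frac1{c-a}\int_a^b v_{\vec w}\bigg)
 \prod_{i=1}^m\bigg(\frac1{c-a}\int_b^c\sigma_i\bigg)^{p/p_i'}<\infty .
\]
For one function this is Sawyer's condition $A_p^+$. If all integrals are taken over $(a,c)$, it is the condition $A_{\vec P}$ of Lerner, Ombrosi, P\'erez, Torres and Trujillo-Gonz\'alez \cite{LOPTT}.

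In the linear case, Sawyer \cite{S} showed that $A_p^+$ characterizes both the weak and the strong type of the one-sided maximal function. Aimar, Forzani and Mart\'in-Reyes \cite{AFM} showed that it suffices for one-sided singular integrals. Chen, Han and Lacey \cite{CHL} conjectured the sharp dependence on the weight. After a first quantitative bound by Green, Petrov and Wick \cite{GPW}, the one-sided $A_2$ theorem was recently proved by Lerner \cite{Le2} through one-sided sparse domination. See also \cite{X} for sharp $A_p^+$ bounds.

In the two-sided multilinear case, $A_{\vec P}$ characterizes the weak and the strong type of the maximal function and suffices for all Calder\'on--Zygmund operators \cite{LOPTT}. Sharp and mixed bounds were obtained in \cite{DLP,LS,LMS,CR,LN}. Among one-sided multilinear operators, weighted results are known for bilinear Hardy operators \cite{AOR} and for fractional operators \cite{IM}. To our knowledge, it has not been decided whether the theorems of \cite{S,AFM} extend to $\AP$.

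The answer turns out to depend on the exponents, which happens in neither of the two earlier theories.

\begin{Theorem}\label{thm:strong}
Let $\beta>0$.
\begin{enumerate}
\item[(i)] Suppose that $\min_i p_i>1+m/\beta$. If $T$ is a one-sided $m$-linear Calder\'on--Zygmund operator of order $\beta$ and $\vec w\in\AP$, then
\[
 \|T\vec f\|_{L^p(v_{\vec w})}\le C_{\vec P,\beta,T}\,
 [\vec w]_{\AP}^{\max\{1,\,p_1'/p,\dots,\,p_m'/p\}}\prod_{i=1}^m\|f_i\|_{L^{p_i}(w_i)}.
\]
The exponent is best possible for this class of operators.
\item[(ii)] Suppose that $\min_i p_i\le1+m/\beta$. There are $\vec w\in\AP$ and a one-sided $m$-linear Calder\'on--Zygmund operator of order $\beta$, with $\varepsilon=\min\{1,\beta\}$, that is unbounded from $\prod_iL^{p_i}(w_i)$ to $L^p(v_{\vec w})$.
\end{enumerate}
\end{Theorem}

The choice $\beta=\varepsilon$ gives the statement in the abstract. For bilinear operators with Lipschitz kernels, the exact range is $p_1,p_2>3$. For the weak type there is no restriction on the exponents.

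\begin{Theorem}\label{thm:weak}
\begin{enumerate}
\item[(i)] $\mathcal M^+$ is bounded from $\prod_iL^{p_i}(w_i)$ to $L^{p,\infty}(v_{\vec w})$ if and only if $\vec w\in\AP$. Its norm satisfies
\[
 [\vec w]_{\AP}^{1/p}\le\|\mathcal M^+\|\le C_{\vec P}\,[\vec w]_{\AP}^{\max_i p_i'/p},
\]
and the exponent on the right is best possible.
\item[(ii)] If $\vec w\in\AP$, every one-sided $m$-linear Calder\'on--Zygmund operator is bounded from $\prod_iL^{p_i}(w_i)$ to $L^{p,\infty}(v_{\vec w})$.
\item[(iii)] For every $\vec P$ there is $\vec w\in\AP$ such that $\mathcal M^+$ is unbounded from $\prod_iL^{p_i}(w_i)$ to $L^p(v_{\vec w})$.
\end{enumerate}
\end{Theorem}

By comparison, the sharp weak type exponent of the maximal function is $1/p$ in both earlier theories \cite{MT,LOPTT}. Extrapolation, which holds for $A_{\vec P}$ \cite{LMO,N}, is also lost. Indeed, Theorem~\ref{thm:strong} with $\beta=m/(\min_ip_i-1)$ gives the following.

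\begin{Corollary}
Let $\vec R=(r_1,\dots,r_m)$ satisfy $\min_ip_i<r_j<\infty$ for all $j$. There is an $m$-linear operator that is bounded for every weight in $A^+_{\vec R}$, with a power bound in the characteristic, and unbounded for some weight in $\AP$.
\end{Corollary}

Section~\ref{sec:pre} contains four lemmas, and Sections~\ref{sec:strong} and \ref{sec:weak} prove the two theorems. We do not characterize the individual weights for which $\mathcal M^+$ is of strong type.

\section{Preliminaries}\label{sec:pre}

Unless stated otherwise, implicit constants depend only on the exponents and on $T$. By density, we apply $T$ only to bounded compactly supported functions. We write $\avg f_I=|I|^{-1}\int_If$, $\sigma(a,b)=\int_a^b\sigma$, $\mathbb E^\sigma_If=\sigma(I)^{-1}\int_If\sigma$, and
\[
 v=v_{\vec w},\qquad q=\max_i p_i',\qquad W=[\vec w]_{\AP}^{1/p},\qquad
 \Pi(E)=\prod_{i=1}^m\sigma_i(E)^{1/p_i'}.
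\]
The hypothesis of Theorem~\ref{thm:strong}(i) reads $\beta>m(q-1)$. We have
\begin{equation}\label{id}
 v^{1/p}\prod_{i=1}^m\sigma_i^{1/p_i'}=1,\qquad \frac1p+\sum_{i=1}^m\frac1{p_i'}=m.
\end{equation}
H\"older's inequality and the definition of $W$ give
\begin{equation}\label{AP}
 |E|^m\le v(E)^{1/p}\,\Pi(E),\qquad v(a,b)^{1/p}\,\Pi(b,c)\le W(c-a)^m.
\end{equation}
If $W<\infty$, then $v$ and the $\sigma_i$ are locally integrable, and $W\ge2^{-m}$ by Lebesgue differentiation.

Let $M_\sigma f(x)=\sup_{I\ni x}\mathbb E_I^\sigma|f|$, the supremum being over closed intervals, and let $M=M_1$. On the line, $M_\sigma$ is of weak type $(1,1)$ with respect to $\sigma$ with constant $2$. Hence it is bounded on $L^r(\sigma)$ for $r>1$, uniformly in $\sigma$.

For an interval $I=[a,a+\ell)$, put
\[
 I^+=[a+\ell,a+2\ell),\qquad u_I=a+2\ell .
\]
Let $\mathcal D(Q)$ denote the dyadic subintervals of an interval $Q$. A family $\mathcal S\subset\mathcal D(Q)$ is \emph{Carleson} if $\sum_{I\in\mathcal S,\,I\subset I_0}|I|\le C|I_0|$ for all $I_0\in\mathcal D(Q)$. In our application $C$ is absolute.

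\begin{Lemma}\label{lm:carl}
If $\mathcal S$ is Carleson, $r>1$ and $H\ge0$, then $\sum_{I\in\mathcal S}|I|\avg H_{I^+}^r\lesssim\|H\|_{L^r}^r$.
\end{Lemma}

\begin{proof}
If $\avg H_{I^+}>t$, then $I\subset\{MH>t/2\}$. The total length of these members of $\mathcal S$ is therefore at most $C|\{MH>t/2\}|$. Integrate against $rt^{r-1}dt$.
\end{proof}

The next lemma holds for an arbitrary weight. It lets us work without any $A_\infty$ information on the individual $\sigma_i$.

\begin{Lemma}\label{lm:mono}
Let $0<\theta<1$, $s\ge1$ and $\eta>0$. Let $S$ be positive, monotone and absolutely continuous on a compact interval $G$, with $\sigma:=|S'|>0$ a.e. Put $\rho=|G|\sigma/S$. Then
\[
 \sigma^{-\theta}\rho^s\le C_{\theta,s,\eta}\,\avg{\sigma^{-\theta}\rho}_G
\]
outside a subset of $G$ of measure at most $\eta|G|$.
\end{Lemma}

\begin{proof}
After dilating and multiplying $S$ by a constant, we may assume that $|G|=1$ and $\int_GU=1$, where $U=\sigma^{-\theta}\rho=S^{-\theta}\rho^{1-\theta}$. Put $V=\rho\,S^{-\theta/(s-\theta)}1_{\{S\ge1\}}$. Since $S$ is monotone,
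\[
 \int_GV\le\int_1^\infty t^{-1-\theta/(s-\theta)}\,dt=\frac{s-\theta}\theta .
\]
Where $S\ge1$, we have $\sigma^{-\theta}\rho^s=V^{s-\theta}$. Where $S<1$, we have $\rho^{1-\theta}\le U$, so $\sigma^{-\theta}\rho^s=U\rho^{s-1}\le U^{(s-\theta)/(1-\theta)}$. Apply Chebyshev's inequality to $U$ and $V$.
\end{proof}

For $I=[a,a+\ell)$ and $z\in I^+$, define
\begin{equation}\label{rho0}
 S_0(z)=v(a,z),\qquad \rho_0(z)=\ell\,v(z)/S_0(z).
\end{equation}

\begin{Lemma}\label{lm:low}
There is $c_0=c_0(m,p)>0$ such that, for $\vec w\in\AP$, the set $E=\{z\in I^+:\rho_0(z)<c_0W^{-p}\}$ has measure at most $\ell/4$.
\end{Lemma}

\begin{proof}
Cut $I^+$ into consecutive intervals $G_0,\dots,G_k$ at the points where $S_0=2^jv(I)$, $j\ge1$, and put $G_{-1}=I$. On $G_j$ we have $S_0\le4v(G_{j-1})$. Hence $v(E\cap G_j)\le4c_0W^{-p}v(G_{j-1})$. By \eqref{AP},
\[
 |E\cap G_j|^m\le v(E\cap G_j)^{1/p}\,\Pi(G_j)\le(4c_0)^{1/p}(|G_{j-1}|+|G_j|)^m.
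\]
Taking $m$-th roots and summing gives $|E|\le3\ell(4c_0)^{1/(mp)}$.
\end{proof}

We also use the theorem of Grafakos and Torres \cite{GT} that every $m$-linear Calder\'on--Zygmund operator is bounded from $L^1\times\dots\times L^1$ to $L^{1/m,\infty}$. Write $\vec h1_E=(h_11_E,\dots,h_m1_E)$ and
\[
 T_I\vec h=T(\vec h1_{[u_I,\infty)}),\qquad
 T^\sharp\vec h(x)=\sup_{x\in I\in\mathcal D(Q)}\ \sup_I|T_I\vec h|.
\]
On $I$, the function $T_I\vec h$ is given by the kernel integral.

\begin{Lemma}\label{lm:T}
Let $T$ be one-sided of order $\beta$. Almost everywhere on $I=[a,a+\ell)$,
\begin{equation}\label{loc}
 \big|T\vec h-T(\vec h1_{I\cup I^+})-T_I\vec h\big|
 \lesssim\sum_{j\ge1}2^{-j\beta}\prod_{i=1}^m\avg{|h_i|}_{(a,a+2^j\ell)}.
\end{equation}
Moreover, $T^\sharp$ is bounded from $L^1\times\dots\times L^1$ to $L^{1/m,\infty}$, uniformly in $Q$.
\end{Lemma}

\begin{proof}
Split each $h_i$ at $a$ and at $u_I$. Terms containing a function supported to the left of $a$ vanish on $I$. The expression in \eqref{loc} is thus the kernel integral over $a\le\min y_i<u_I\le\max y_i$. There \eqref{order} gives $|K|\lesssim\ell^\beta(\max y_i-a)^{-m-\beta}$, and \eqref{loc} follows by dyadic summation.

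By the size and smoothness of $K$, the oscillation of $T_I\vec h$ on $I$ is bounded by the same sum with $\varepsilon$ in place of $\beta$. Hence, for $x\in I$ and almost every $x'\in I$,
\[
 \sup_I|T_I\vec h|\lesssim|T\vec h(x')|+|T(\vec h1_{I\cup I^+})(x')|+\prod_iMh_i(x).
\]
Take the $L^s$ average in $x'$, with $0<s<1/m$. The endpoint theorem and Kolmogorov's inequality control the middle term, so
\[
 T^\sharp\vec h\lesssim\big(M|T\vec h|^s\big)^{1/s}+\prod_iMh_i .
\]
The first term has the required bound because $M$ is bounded on $L^{1/(ms),\infty}$. The second has it by H\"older's inequality for weak spaces.
\end{proof}

\section{Proof of Theorem~\ref{thm:strong}}\label{sec:strong}

As in \cite{DLP}, we first reduce the problem to a positive dyadic operator. Given $\gamma>0$ and bounded functions $g_i\ge0$, define
\[
 \Psi(u,\ell)=\sup_{h\ge\ell}\Big(\frac\ell h\Big)^\gamma\prod_{i=1}^m\avg{g_i}_{(u,u+h)},
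 \qquad \phi(I)=\Psi(u_I,|I|).
\]
Thus $\phi(I)$ depends only on the values of $\vec g$ to the right of $I^+$. There is $C_0=C_0(m,\gamma)\ge1$ such that
\begin{equation}\label{shift}
 \Psi(u',\ell')\le C_0\Psi(u,\ell)\quad\text{if }u\le u'\le u+2\ell\text{ and }\ell/4\le\ell'\le4\ell .
\end{equation}
Indeed, $(u',u'+h)\subset(u,u+h+2\ell)$, and $h+2\ell\le9h$ for $h\ge\ell'$.

\subsection{One-sided sparse domination}

\begin{Proposition}\label{prop:sparse}
Let $T$ be one-sided of order $\beta$, and let $0<\gamma<\beta$. Let $f_i,g_i$ be bounded and vanish outside an interval $Q$, with $|f_i|\le g_i$ and $g_i>0$ a.e.\ on $Q$. There is a Carleson family $\mathcal S\subset\mathcal D(Q)$ such that
\[
 |T\vec f|\le C_{T,\beta,\gamma}\sum_{I\in\mathcal S}\phi(I)1_I\quad\text{a.e. on }Q.
\]
\end{Proposition}

For linear one-sided sparse bounds, see \cite{Le2}. On the intervals called flat below, we use the stopping construction of Lacey \cite{La} and Lerner \cite{Le1}.

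\begin{proof}
Call $I=[a,a+\ell)$ \emph{flat} if $\Psi(a,\ell)\le2C_0^2\phi(I)$.

\emph{Step 1: the children of an interval.}
Suppose that $I$ is flat, and put $\vec h=\vec f1_{I\cup I^+}$. Then $\prod_i\|h_i\|_{L^1}\lesssim\ell^m\phi(I)$. By Lemma~\ref{lm:T}, the set
\[
 E=\{x\in I:|T\vec h(x)|+T^\sharp\vec h(x)>C_1\phi(I)\}
\]
has measure at most $\ell/8$ if $C_1$ is large enough. Let $\ch(I)$ consist of the maximal dyadic $J\subset I$ with $|J\cap E|>|J|/4$. These intervals have total length at most $\ell/2$ and cover almost all of $E$. Each satisfies $|J\cap E|\le|J|/2$, so it contains a point outside $E$, and therefore $\sup_J|T_J\vec h|\le C_1\phi(I)$.

Apply \eqref{loc} to $\vec f$ and to $\vec f1_{[u_J,\infty)}$. Since $\gamma<\beta$, its right side is $\lesssim\Psi(a,\ell)\lesssim\phi(I)$. Almost everywhere, we obtain
\begin{equation}\label{flat}
\begin{aligned}
 |T\vec f-T_I\vec f|&\lesssim\phi(I)&&\text{on }I\setminus\textstyle\bigcup\ch(I),\\
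 |T_J\vec f-T_I\vec f|&\lesssim\phi(I)&&\text{on }J\in\ch(I).
\end{aligned}
\end{equation}

If $I$ is not flat, let $\ch(I)$ consist of its two halves. On a half $J$, the difference $T_J\vec f-T_I\vec f$ is the kernel integral over $u_J\le\min y_i<u_I$. There $|K|\lesssim\ell^\beta(\ell+\max y_i-u_J)^{-m-\beta}$. Hence
\begin{equation}\label{nonflat}
 |T_J\vec f-T_I\vec f|\lesssim\phi(J)\quad\text{on }J .
\end{equation}

\emph{Step 2: the pointwise bound.}
Let $\mathcal F$ be the smallest family that contains $Q$ and the children of each of its members. Let $\mathcal F_0$ be its flat members. The sets $I\setminus\bigcup\ch(I)$, $I\in\mathcal F_0$, are disjoint and have measure at least $|I|/2$. So $\mathcal F_0$ is Carleson with constant $2$, and almost every point lies in only finitely many of its members.

Let $x$ be a common Lebesgue point of the $g_i$ with $\prod_ig_i(x)>0$. As $I$ shrinks to $x$, both $\Psi(a,\ell)$ and $\phi(I)$ tend to $\prod_ig_i(x)$, because the $g_i$ are bounded and $\gamma>0$. All small intervals containing $x$ are therefore flat. Thus, for almost every $x\in Q$, the members of $\mathcal F$ containing $x$ form a finite chain, whose last member is flat. Since $T_Q\vec f=0$, telescoping \eqref{flat} and \eqref{nonflat} gives
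\[
 |T\vec f|\lesssim\sum_{I\in\mathcal F}\phi(I)1_I .
\]
Discard each non-flat $I$ for which both halves $J$ satisfy $\phi(J)\ge2\phi(I)$, and call the remaining family $\mathcal S$. In a chain, a run of discarded terms sums to at most the next retained term. So the same bound holds with $\mathcal S$ in place of $\mathcal F$.

\emph{Step 3: the Carleson property.}
Let $\mathcal F_1$ consist of the members of $\mathcal F_0$ and their children. It is Carleson with constant $4$, because the children contained in a given $I_0$ whose parents are not contained in $I_0$ are disjoint.

Let $I=[a,a+\ell)\in\mathcal S\setminus\mathcal F_0$. Some half $J$ of $I$ has $\phi(J)<2\phi(I)$. In particular $\phi(I)>0$, so $I^+\subset Q$. Put $I'=[a+\frac32\ell,a+\frac74\ell)$. Then $u_{I'}=u_I$ and $u_J\in\{a+\ell,a+\frac32\ell\}$. By \eqref{shift},
\[
 \Psi(a+\tfrac32\ell,\tfrac14\ell)\le C_0\phi(J)\le2C_0\phi(I)\le2C_0^2\phi(I').
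\]
Hence $I'$ is flat. The smallest $R_0\in\mathcal F$ containing $I'$ is then flat, since otherwise one of its halves would be a smaller such member.

If $I\not\subset R_0$, put $R=R_0$. If $I\subset R_0$, let $R$ be the child of $R_0$ containing $I$. In both cases $R\in\mathcal F_1$ contains exactly one of $I$ and $I'$. Consequently $|R|\ge\ell/4$, and $R$ has an endpoint $e\in[a+\ell,a+\frac32\ell]$. The point $e$ and the length $\ell$ determine $I$.

Now sum $|I|$ over those $I\in\mathcal S\setminus\mathcal F_0$ contained in a dyadic interval $I_0$. If $|R|\ge|I_0|$, then $e$ is the right endpoint of $I_0$, and these intervals contribute at most $2|I_0|$. Otherwise $R\subset I_0\cup I_0^+$, and each such $R$ accounts for total length at most $16|R|$. Since $\mathcal F_1$ is Carleson, so is $\mathcal S$.
\end{proof}

\subsection{Estimate of the sparse operator}

Assume that $\beta>m(q-1)$, and take $\gamma=m(q-1)$. Let $Q$ contain the supports of the $f_i$, and put
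\begin{equation}\label{g}
 g_i=|f_i|+\delta\min\{1,\sigma_i\}1_Q .
\end{equation}
As $\delta\to0$, $\|g_i\|_{L^{p_i}(w_i)}\to\|f_i\|_{L^{p_i}(w_i)}$. Since $Q$ is arbitrarily large, it suffices to estimate $\mathcal A=\sum_{I\in\mathcal S}\phi(I)1_I$ in terms of the norms of the $g_i$. Set
\[
 H_i=\sigma_i^{1/p_i}M_{\sigma_i}(g_i/\sigma_i),\qquad\text{so that}\quad
 \|H_i\|_{L^{p_i}}\lesssim\|g_i\|_{L^{p_i}(w_i)}.
\]
In the next lemma the weight condition is raised to the power $q$, as in \cite{LMS}.

\begin{Lemma}\label{lm:local}
Let $I=[a,a+\ell)$, and let $\rho_0$ be as in \eqref{rho0}. For $z\in I^+$ outside a set of measure at most $\ell/4$,
\[
 \phi(I)\lesssim W^q\,v(z)^{-1/p}\rho_0(z)^{q/p}\prod_{i=1}^m\avg{H_i}_{I^+}.
\]
\end{Lemma}

\begin{proof}
Since $\gamma+m=mq$, we can choose $N\ge1$ and $c=u_I+N\ell$ such that
\[
 \phi(I)\le2N^{-mq}\prod_iX_i,\qquad X_i=\frac1\ell\int_{u_I}^cg_i .
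\]
On $I^+$ put $S_i(z)=\sigma_i(z,c)$ and $\rho_i=\ell\sigma_i/S_i$. We have $\ell X_i\le S_i(z)M_{\sigma_i}(g_i/\sigma_i)(z)$, that is,
\[
 X_i\,\sigma_i^{-1/p_i'}\rho_i\le H_i\quad\text{on }I^+ .
\]
Average over $I^+$, and apply Lemma~\ref{lm:mono} with $\theta=1/p_i'$, $s=q/p_i'$ and $\eta=1/(4m)$. Outside a set of measure at most $\ell/4$, we get
\[
 X_i\lesssim\sigma_i^{1/p_i'}\rho_i^{-q/p_i'}\avg{H_i}_{I^+},\qquad i=1,\dots,m.
\]
By \eqref{id} and \eqref{AP},
\[
 \rho_0(z)^{-1/p}\prod_i\rho_i(z)^{-1/p_i'}=\ell^{-m}v(a,z)^{1/p}\,\Pi(z,c)\le W(3N)^m .
\]
Multiply the estimates for the $X_i$ and use \eqref{id} again. The powers of $N$ cancel.
\end{proof}

\subsubsection{The case $p\le1$}
By Lemma~\ref{lm:local} and $\rho_0/v=\ell/S_0$, on three quarters of $I^+$ we have
\[
 \phi(I)^pv(I)\lesssim W^{pq}\,\ell\,\frac{v(I)}{S_0}\,\rho_0^{q-1}\prod_i\avg{H_i}_{I^+}^p .
\]
The substitution $t=S_0/v(I)$ gives
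\[
 \big\langle(v(I)/S_0)^{1/(q-1)}\rho_0\big\rangle_{I^+}\le\int_1^\infty t^{-1-1/(q-1)}\,dt=q-1 .
\]
So $(v(I)/S_0)\rho_0^{q-1}\lesssim1$ on half of $I^+$. Evaluate at a point where both estimates hold. H\"older's inequality and Lemma~\ref{lm:carl} then give
\[
 \|\mathcal A\|_{L^p(v)}^p\le\sum_{I\in\mathcal S}\phi(I)^pv(I)
 \lesssim W^{pq}\sum_{I\in\mathcal S}|I|\prod_i\avg{H_i}_{I^+}^p
 \lesssim W^{pq}\prod_i\|H_i\|_{L^{p_i}}^p .
\]
This is the required bound, since $q/p>1$.

\subsubsection{The case $p>1$}
Let $g_0\ge0$ with $\|g_0\|_{L^{p'}(v)}=1$. Put $H_0=v^{1/p'}M_vg_0$ and $s=\max\{1,q/p\}$. As before, $\avg{g_0v}_I\,v^{-1/p}\rho_0\le H_0$ on $I^+$. By Lemma~\ref{lm:mono} with $\theta=1/p$,
\[
 \avg{g_0v}_I\lesssim v^{1/p}\rho_0^{-s}\avg{H_0}_{I^+}
\]
outside a set of measure at most $\ell/4$. Choose $z\in I^+$ outside this set and the exceptional sets of Lemmas~\ref{lm:low} and \ref{lm:local}. Then
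\[
 \phi(I)\avg{g_0v}_I\lesssim W^q\rho_0(z)^{q/p-s}\prod_{i=0}^m\avg{H_i}_{I^+}
 \lesssim W^{ps}\prod_{i=0}^m\avg{H_i}_{I^+}.
\]
Multiply by $|I|$ and sum. H\"older's inequality with exponents $p',p_1,\dots,p_m$ and Lemma~\ref{lm:carl} yield
\[
 \int\mathcal A\,g_0v\lesssim[\vec w]_{\AP}^{s}\prod_{i=1}^m\|g_i\|_{L^{p_i}(w_i)}.
\]
By duality, this proves the inequality in Theorem~\ref{thm:strong}(i).

\subsection{Failure of the strong type estimate}\label{sec:counter}

We may assume that $q=p_1'$. Put $D=mq$ and $\kappa=D-m=m/(p_1-1)$. It suffices to prove (ii) for $\beta=\kappa$, since the kernel conditions become weaker as $\beta$ and $\varepsilon$ decrease.

\subsubsection{The weights}
For $n\ge1$ let
\[
 B_n=[2n,2n+1],\qquad L_n=\lceil8^{nD}\rceil,\qquad
 \Lambda_n=\Big(\sum_{j=1}^n8^{-jD}\Big)^{-1}\in(1,8^D].
\]
Call $B_n$ a block of generation $0$. To a block $F\subset B_n$ of generation $k<L_n$ with center $c_F$, assign $n$ blocks $F_j$ of generation $k+1$ and one open interval $J_F$:
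\[
 F_j=c_F+|F|\,[8^{-j},2\cdot8^{-j}]\quad(1\le j\le n),\qquad J_F=(c_F-8^{-n}|F|,\ c_F).
\]
These $n+1$ intervals are disjoint and lie in the middle half of $F$. All the intervals $J_F$ are therefore pairwise disjoint. For a block $F\subset B_n$ of generation $k$, put $\mu(F)=\Lambda_n^k|F|^D$. Then $\mu(B_n)=1$ and $\sum_j\mu(F_j)=\mu(F)$.

For $x\in B_n$, let $k(x)$ be the largest generation of a block containing $x$, and put $\omega(x)=\Lambda_n^{k(x)}$. Outside $\bigcup_nB_n$, put $k(x)=0$ and $\omega(x)=1$. Each $B_n$ contains finitely many blocks. We can thus choose a positive $1$-Lipschitz function $\eta$ on $\R$ that is so small on each $B_n$ that
\[
 \sup_{B_n}\eta\le8^{-n}|F|,\qquad\int_{B_n}\omega\eta^{D-1}\le\mu(F)/L_n
 \qquad\text{for all blocks }F\subset B_n .
\]
Define
\[
 r(x)=\eta(x)+\operatorname{dist}\Big(x,\R\setminus\bigcup_FJ_F\Big),\qquad
 \tau=\frac1r,\qquad\Phi(x)=\int_0^x\tau,
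\]
\[
 \sigma_1=\omega r^{D-1},\qquad\sigma_2=\dots=\sigma_m=\tau e^{-\Phi},\qquad w_i=\sigma_i^{1-p_i}.
\]
We have $r\le2|J_F|$ on $J_F$, and $r\ge|J_F|/4$ on its middle half. Hence $\sigma_1(J_F)\approx\mu(F)/L_n$. Summing over the blocks inside a block $F\subset B_n$ of generation $k$ gives
\begin{equation}\label{mass}
 \frac{L_n-k}{L_n}\,\mu(F)\lesssim\sigma_1(F)\lesssim\mu(F).
\end{equation}

We claim that for every bounded interval $I$, with $t=\min\{1,\tau(I)\}$,
\begin{equation}\label{cell}
 \sigma_1(I)\,t^{D-1}\lesssim|I|^D\inf_I\omega .
\end{equation}
First, $t\sup_Ir\le4|I|$. This is clear if $\sup_Ir\le4|I|$. Otherwise $\inf_Ir\ge\frac12\sup_Ir$, because $r$ is $2$-Lipschitz, and it follows again.

Let $k=\min_Ik(x)$. Where $k(x)\le k+1$, we have $\omega\le8^D\inf_I\omega$, so this part of $I$ satisfies \eqref{cell}. The rest of $I$ is covered by the blocks $F$ of generation $k+1$ whose middle half meets $I$. Since $I\not\subset F$, each of them has $|F|\le4|F\cap I|$. By \eqref{mass}, their total $\sigma_1$-mass is $\lesssim\inf_I\omega\sum|F|^D\lesssim|I|^D\inf_I\omega$. This proves \eqref{cell}.

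Put $\Theta=\sum_{i\ge2}1/p_i'>0$. Then $1/p+\Theta=(D-1)/q$, and \eqref{id} gives $v=\omega^{-p/q}\tau e^{p\Theta\Phi}$. For $a<b<c$ and $I=(a,c)$, it follows that
\[
 v(a,b)\lesssim(\inf_I\omega)^{-p/q}\,t\,e^{p\Theta\Phi(b)},\qquad
 \sigma_i(b,c)\le t\,e^{-\Phi(b)}\quad(i\ge2).
\]
The exponentials cancel in the product, and \eqref{cell} yields
\[
 v(a,b)^{1/p}\,\Pi(b,c)\lesssim\bigg(\frac{\sigma_1(I)\,t^{D-1}}{\inf_I\omega}\bigg)^{1/q}\lesssim(c-a)^m.
\]
Thus $\vec w\in\AP$.

\subsubsection{The operator}
Choose nonzero smooth functions $\psi_i\ge0$ as follows: $\psi_0$ is supported in $[\frac14,\frac38]$; $\psi_2=\dots=\psi_m$ is supported in $[\frac12,\frac34]$; and $\psi_1$ is supported in $[\frac12,\infty)$, with $\psi_1(t)=t^{-D}$ for $t\ge1$. Let $a_J$ be the left endpoint of $J$, and define
\[
 K(y_0,y_1,\dots,y_m)=\sum_{J=J_F}|J|^{-m}\prod_{i=0}^m\psi_i\Big(\frac{y_i-a_J}{|J|}\Big).
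\]
At each point at most one term is nonzero. On its support, $\min_{i\ge1}y_i-y_0\approx|J|$ and $d\approx y_1-a_J\gtrsim|J|$. The term is $O(|J|^\kappa d^{-m-\kappa})$, and its gradient is $O(|J|^{\kappa-1}d^{-m-\kappa})$. Moving one variable by $|t|\le d/4$ therefore changes it by
\[
 \lesssim\min\{1,|t|/|J|\}\,(|J|/d)^\kappa d^{-m}\lesssim(|t|/d)^{\min\{1,\kappa\}}d^{-m}.
\]
By dyadic summation, the integral operator $T$ with kernel $K$ satisfies
\begin{equation}\label{TM}
 |T\vec f|\lesssim\mathcal M^+\vec f\le\prod_iMf_i .
\end{equation}
So $T$ is a one-sided Calder\'on--Zygmund operator of order $\kappa$, with $\varepsilon=\min\{1,\kappa\}$.

Take $f_i=(\sigma_1/w_i)^{1/p_i}1_{B_n}$. On $B_n$ we have $f_1=\sigma_1$ and $(\prod_if_i)^pv=\sigma_1$. Also $\prod_i\|f_i\|_{L^{p_i}(w_i)}=\sigma_1(B_n)^{1/p}\lesssim1$.

Let $F\subset B_n$ have generation $k<L_n/2$, and let $J=J_F$. On the middle half of $J$, the function $\omega$ is constant, $r\approx|J|$, and $\Phi$ varies by $O(1)$. Hence each $f_i$ is comparable to a constant there, and $f_1\approx\Lambda_n^k|J|^{D-1}$. For $y\in F_j$ we have $|J|\le y-a_J\le3|F_j|$. By \eqref{mass},
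\[
 \frac1{|J|}\int\psi_1\Big(\frac{y-a_J}{|J|}\Big)f_1(y)\,dy
 \gtrsim|J|^{D-1}\sum_{j=1}^n\frac{\mu(F_j)}{|F_j|^D}\ge n\Lambda_n^k|J|^{D-1}.
\]
It follows that $T\vec f(x)\gtrsim n\,\psi_0((x-a_J)/|J|)\prod_if_i(x)$ on $J$. Therefore
\[
 \int_J(T\vec f)^pv\gtrsim n^p\mu(F)/L_n .
\]
The numbers $\mu(F)$ sum to $1$ in each generation. Summing over $k<L_n/2$ gives $\|T\vec f\|_{L^p(v)}\gtrsim n$. Since $n$ is arbitrary, this proves Theorem~\ref{thm:strong}(ii).

\subsection{Sharpness of the exponent}\label{sec:sharp}

Again assume that $q=p_1'$. Fix a smooth $\psi$ with $1_{[-1/2,1/2]}\le\psi\le1_{[-3/4,3/4]}$. Let $T^{(1)}$ and $T^{(2)}$ be the integral operators with kernels
\[
 \frac{1_{\{x<0\}}}{|x|^m}\prod_{i=1}^m\psi\Big(\frac{y_i}x\Big)
 \qquad\text{and}\qquad
 \frac{1_{\{y_1>0\}}}{y_1^m}\,\psi\Big(\frac x{y_1}\Big)\prod_{i=2}^m\psi\Big(\frac{y_i}{y_1}-2\Big).
\]
Both kernels are homogeneous of degree $-m$ and smooth away from the origin. On their supports, the numbers $y_i-x$ are positive and mutually comparable. Moreover,
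\[
 |T^{(1)}\vec f|\lesssim\mathcal M^+\vec f,\qquad
 \Big|\int f_0\,T^{(2)}\vec f\,\Big|\lesssim\int|f_1|\,Mf_0\prod_{i=2}^mMf_i .
\]
So both are one-sided Calder\'on--Zygmund operators of every order. Let $0<\delta<1/2$.

For $T^{(1)}$, put $\sigma_1=(1+|x|)^{\delta-1}$ and
\[
 v=(1+|x|)^{-1}\quad(x\le0),\qquad v=\sigma_1^{-p/q}\quad(x>0).
\]
Determine $\sigma_2=\dots=\sigma_m$ from \eqref{id}, and let $w_i=\sigma_i^{1-p_i}$. Then $v$ is nondecreasing and $\sigma_2$ is nonincreasing. Considering separately $c-b\le(1+|b|)/2$ and the opposite case, we find $\sigma_1(b,c)\lesssim\delta^{-1}(c-b)\sigma_1(b)$. Using \eqref{id} at the point $b$, we get $W\lesssim\delta^{-1/q}$.

Let $R=e^{2/\delta}$ and $f_i=(\sigma_1/w_i)^{1/p_i}1_{(-R,0)}$. Then $\prod_i\|f_i\|_{L^{p_i}(w_i)}\lesssim\delta^{-1/p}$. On $(-R,0)$, each $f_i$ is a power of $1+|x|$ with exponent bounded uniformly in $\delta$, and $\prod_if_i=(\sigma_1/v)^{1/p}\ge1$. For $x\in E=(-R,-\sqrt R)$,
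\[
 \int_{x/2}^0f_1\gtrsim\delta^{-1}|x|f_1(x),\qquad
 \int_{x/2}^{x/4}f_i\gtrsim|x|f_i(x)\quad(i\ge2).
\]
Thus $T^{(1)}\vec f\gtrsim\delta^{-1}$ on $E$, while $v(E)\approx\delta^{-1}$. Consequently
\begin{equation}\label{weaklow}
 \|T^{(1)}\|_{\prod_iL^{p_i}(w_i)\to L^{p,\infty}(v)}\gtrsim\delta^{-1}\gtrsim[\vec w]_{\AP}^{q/p}.
\end{equation}

For $T^{(2)}$, take $w_i=v=|x|^{\delta-1}$ and $f_i=1_{(0,3)}$. Then $[\vec w]_{\AP}\le\sup_I\avg v_I/\inf_Iv\lesssim\delta^{-1}$, and $\prod_i\|f_i\|_{L^{p_i}(w_i)}\approx\delta^{-1/p}$. For $0<x<1/2$ we have $T^{(2)}\vec f(x)\ge\log\frac1{2x}$, so $\|T^{(2)}\vec f\|_{L^p(v)}\gtrsim\delta^{-1-1/p}$. The norm of $T^{(2)}$ is therefore $\gtrsim\delta^{-1}\gtrsim[\vec w]_{\AP}$.

Both operators are positive. Letting $\delta\to0$ shows that no exponent below $\max\{1,q/p\}$ is valid for $T^{(1)}+T^{(2)}$. Theorem~\ref{thm:strong} is proved.

\section{Proof of Theorem~\ref{thm:weak}}\label{sec:weak}

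We first attach to each interval $R$ an adjacent interval on its left. The stopping rule involves the product $\Pi$ and not the separate masses $\sigma_i$, a device also used in the corona decomposition of Li and Sun \cite{LS}.

\begin{Lemma}\label{lm:stop}
Let $\vec w\in\AP$, $R=(x,c)$ and $\ell=c-x$. There is an interval $L=(z,x)$, with $-\infty\le z\le x-\ell$, such that
\begin{equation}\label{vL}
 v(L)^{1/p}\lesssim W\ell^m/\Pi(R).
\end{equation}
If $L$ is bounded, then in addition
\begin{equation}\label{minmass}
 \prod_{i=1}^m\sigma_i(R)^{1/p_i}\lesssim W^{q-1}\prod_{i=1}^m\min\{\sigma_i(L),\sigma_i(R)\}^{1/p_i}.
\end{equation}
\end{Lemma}

\begin{proof}
Put $z_j=c-2^j\ell$ and $\Pi_j=\Pi(z_j,c)$. Let $n\ge1$ be the first index with $\Pi_n\le2^{m+1}\Pi_{n-1}$, and let $L=(z_n,x)$. If there is no such index, put $n=\infty$ and $z_n=-\infty$. For finite $j$ with $1\le j\le n$, we have $\Pi_{j-1}\ge2^{(m+1)(j-1)}\Pi_0$. By \eqref{AP},
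\[
 v(z_j,z_{j-1})^{1/p}\le\frac{W(2^j\ell)^m}{\Pi_{j-1}}\le2^{m+1-j}\,\frac{W\ell^m}{\Pi_0}.
\]
Summing the $p$-th powers gives \eqref{vL}.

Suppose that $n<\infty$. Put $E=(z_n,z_{n-1})$ and $t_i=\sigma_i(E)/\sigma_i(z_n,c)\le1$. Since $c-z_n=2|E|$, the two inequalities in \eqref{AP} give
\[
 1\le2^mW\,\frac{\Pi(E)}{\Pi_{n-1}}\le2^{2m+1}W\prod_it_i^{1/p_i'}.
\]
As $1/p_i\le(q-1)/p_i'$, it follows that $\prod_it_i^{1/p_i}\gtrsim W^{1-q}$. Finally, $t_i\sigma_i(R)\le\min\{\sigma_i(L),\sigma_i(R)\}$, which proves \eqref{minmass}.
\end{proof}

The minima in \eqref{minmass} satisfy a Carleson embedding, however much the intervals $R$ overlap.

\begin{Lemma}\label{lm:embed}
Let $L_k=(z_k,x_k)$ be finitely many disjoint intervals, and let $R_k=(x_k,c_k)$ be bounded intervals. For every locally integrable weight $\sigma$, $r>1$ and $f\ge0$,
\[
 \sum_k\min\{\sigma(L_k),\sigma(R_k)\}\,(\mathbb E^\sigma_{R_k}f)^r\le C_r\|f\|_{L^r(\sigma)}^r .
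\]
\end{Lemma}

\begin{proof}
Denote the minimum by $\mu_k$. Let $U$ be an open interval with left endpoint $\alpha$. If $R_k\subset U$ and $L_k\not\subset U$, then $z_k<\alpha\le x_k$, which happens for at most one $k$. Hence $\sum_{R_k\subset U}\mu_k\le2\sigma(U)$.

Apply this to the components of the union of those $R_k$ for which $\mathbb E^\sigma_{R_k}f>t$. The sum of the corresponding $\mu_k$ is at most $2\sigma(\{M_\sigma f>t\})$. Integrate against $rt^{r-1}dt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
(i) Given $a<b<c$, take $f_i=\min\{\sigma_i,N\}1_{(b,c)}$. Then $\|f_i\|_{L^{p_i}(w_i)}^{p_i}\le\int f_i$, and $\mathcal M^+\vec f\ge(c-a)^{-m}\prod_i\int f_i$ on $(a,b)$. Letting $N\to\infty$ gives the necessity of $\AP$ and the lower bound.

Conversely, let $\vec w\in\AP$ and $f_i\ge0$ with $\|f_i\|_{L^{p_i}(\sigma_i)}=1$. We must show that
\[
 \lambda^pv(\Omega)\lesssim W^{pq},\qquad
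 \Omega=\{\mathcal M^+(f_1\sigma_1,\dots,f_m\sigma_m)>\lambda\}.
\]
Let $x_0\in\Omega$. Move the left endpoint of a suitable averaging interval slightly to the right. This gives $R=(x,c)$ with $x-|R|<x_0<x$ and $\prod_i\avg{f_i\sigma_i}_R>\lambda$. The interval $L$ of Lemma~\ref{lm:stop} contains $x_0$, and \eqref{vL} gives
\begin{equation}\label{single}
 \lambda\,v(L)^{1/p}\lesssim W\prod_i\sigma_i(R)^{1/p_i}\,\mathbb E_R^{\sigma_i}f_i .
\end{equation}
A compact subset of $\Omega$ is covered by finitely many such open intervals $L$. A minimal subcover splits into two disjoint families. Let $\{L_k\}$ be one of them.

At most one $L_k$ is unbounded. For it, \eqref{single} and H\"older's inequality give $\lambda^pv(L_k)\lesssim W^p\lesssim W^{pq}$. For the bounded ones, \eqref{single}, \eqref{minmass}, H\"older's inequality and Lemma~\ref{lm:embed} give
\[
 \lambda^p\sum_kv(L_k)\lesssim W^{pq}\prod_{i=1}^m
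 \Big(\sum_k\min\{\sigma_i(L_k),\sigma_i(R_k)\}(\mathbb E_{R_k}^{\sigma_i}f_i)^{p_i}\Big)^{p/p_i}
 \lesssim W^{pq}.
\]
Inner regularity finishes the proof of the upper bound. Its sharpness follows from \eqref{weaklow}, since $|T^{(1)}\vec f|\lesssim\mathcal M^+\vec f$.

(ii) Apply Proposition~\ref{prop:sparse} with $\beta=\varepsilon$, $\gamma=\varepsilon/2$ and $g_i$ as in \eqref{g}. Put $F=\mathcal M^+\vec g$ and $U=\{x\in Q:|T\vec f(x)|>\lambda\}$. Fix $0<s<\min\{1,p\}$. For $z\in I^+$,
\[
 \phi(I)\le2^mF(z),\qquad v(I\cap U)\le S_0(z)M_v1_U(z).
\]
By Lemma~\ref{lm:low}, $S_0\lesssim W^p|I|\,v$ on three quarters of $I^+$. Hence
\[
 \phi(I)^sv(I\cap U)\lesssim W^p|I|\,\big\langle(F^sv\,M_v1_U)^{1/2}\big\rangle_{I^+}^2 .
\]
Lemma~\ref{lm:carl} with $r=2$ now gives
\[
 \lambda^sv(U)\lesssim\sum_{I\in\mathcal S}\phi(I)^sv(I\cap U)
 \lesssim W^p\int_0^1\!\int_{\{M_v1_U>t\}}F^sv\,dx\,dt .
\]
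By Kolmogorov's inequality and the weak type of $M_v$, the inner integral is $\lesssim\|F\|_{L^{p,\infty}(v)}^s(v(U)/t)^{1-s/p}$. Since $v(U)<\infty$, we conclude that
\[
 \lambda\,v(U)^{1/p}\lesssim W^{p/s}\|\mathcal M^+\vec g\|_{L^{p,\infty}(v)}.
\]
Apply (i), let $\delta\to0$ in \eqref{g}, and let $Q$ increase to $\R$.

(iii) This follows from the example in Section~\ref{sec:counter} and \eqref{TM}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AOR} M. I. Aguilar Ca\~nestro, P. Ortega Salvador and C. Ram\'irez Torreblanca, Weighted bilinear Hardy inequalities, J. Math. Anal. Appl. 387 (2012).

\bibitem{AFM} H. Aimar, L. Forzani and F. J. Mart\'in-Reyes, On weighted inequalities for singular integrals, Proc. Amer. Math. Soc. 125 (1997).

\bibitem{CHL} W. Chen, R. Han and M. T. Lacey, Weighted estimates for one sided martingale transforms, arXiv:1811.01923.

\bibitem{CR} J. M. Conde-Alonso and G. Rey, A pointwise estimate for positive dyadic shifts and some applications, Math. Ann. 365 (2016).

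\bibitem{DLP} W. Dami\'an, A. K. Lerner and C. P\'erez, Sharp weighted bounds for multilinear maximal functions and Calder\'on--Zygmund operators, J. Fourier Anal. Appl. 21 (2015).

\bibitem{GT} L. Grafakos and R. H. Torres, Multilinear Calder\'on--Zygmund theory, Adv. Math. 165 (2002).

\bibitem{GPW} A. W. Green, L. Petrov and B. D. Wick, An $A_2$ theorem for one-sided Calder\'on--Zygmund operators, arXiv:2511.23313.

\bibitem{IM} G. Imerlishvili and A. Meskhi, Weighted norm estimates for one-sided multilinear integral operators, Trans. A. Razmadze Math. Inst. 174 (2020).

\bibitem{La} M. T. Lacey, An elementary proof of the $A_2$ bound, Israel J. Math. 217 (2017).

\bibitem{Le1} A. K. Lerner, On pointwise estimates involving sparse operators, New York J. Math. 22 (2016).

\bibitem{Le2} A. K. Lerner, The one-sided $A_2$ theorem via sparse domination, arXiv:2612.03762.

\bibitem{LN} A. K. Lerner and F. Nazarov, Intuitive dyadic calculus: the basics, Expo. Math. 37 (2019).

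\bibitem{LOPTT} A. K. Lerner, S. Ombrosi, C. P\'erez, R. H. Torres and R. Trujillo-Gonz\'alez, New maximal functions and multiple weights for the multilinear Calder\'on--Zygmund theory, Adv. Math. 220 (2009).

\bibitem{LMO} K. Li, J. M. Martell and S. Ombrosi, Extrapolation for multilinear Muckenhoupt classes and applications, Adv. Math. 373 (2020).

\bibitem{LMS} K. Li, K. Moen and W. Sun, The sharp weighted bound for multilinear maximal functions and Calder\'on--Zygmund operators, J. Fourier Anal. Appl. 20 (2014).

\bibitem{LS} K. Li and W. Sun, Weak and strong type weighted estimates for multilinear Calder\'on--Zygmund operators, Adv. Math. 254 (2014).

\bibitem{MT} F. J. Mart\'in-Reyes and A. de la Torre, Sharp weighted bounds for one-sided maximal operators, Collect. Math. 66 (2015).

\bibitem{N} Z. Nieraeth, Quantitative estimates and extrapolation for multilinear weight classes, Math. Ann. 375 (2019).

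\bibitem{S} E. Sawyer, Weighted inequalities for the one-sided Hardy--Littlewood maximal functions, Trans. Amer. Math. Soc. 297 (1986).

\bibitem{X} Sharp $A_p$ bounds for one-sided Calder\'on--Zygmund operators, preprint, arXiv:2612.10151.

\end{thebibliography}

\end{document}
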